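# Generic low-rank perturbations of structured pencils: a short proof by compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Terán, Mehl and Mehrmann determined how the Weierstraß structure of a regular matrix pencil changes under a generic structure-preserving perturbation of rank $r$, for twelve symmetry structures. We give one short proof for all twelve. It includes the exceptional eigenvalues and the multiplicities of the new eigenvalues, and it uses no structured canonical form.

## 1. Introduction

A generic rank-$r$ perturbation of a matrix destroys the $r$ largest Jordan blocks at each eigenvalue. This is due to Hörmander and Melin [7], and was rediscovered in [10, 13]. De Terán, Dopico and Moro [5] and De Terán and Dopico [4] treated regular pencils. Symmetry can change the answer, as shown in [9, 3] for structured matrices and recently in [8] for rank-$r$ perturbations of symplectic matrices.

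For structured pencils, Batzke [1, 2] settled rank one and special perturbations of rank two. The general theorem is due to De Terán, Mehl and Mehrmann [6, §4.4], and theirs is the only proof I know. It puts the pencil in structured canonical form, constructs perturbations for each type of block, and computes their characteristic polynomials and separates their roots. A localization theorem combines these examples, and Cayley transformations give the palindromic cases.

**What is new** here is the proof, which replaces those steps by three observations.

1. The leading Laurent coefficient of the inverse pencil gives a subspace of codimension one or two on which the pencil loses exactly its largest one or two blocks (Lemma 2).
2. A determinant of the restricted pencil appears in the leading coefficient of a minor of the perturbed pencil. So it bounds the generic multiplicities (Lemma 3).
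3. As a polynomial in $\lambda$ and the parameters, the perturbed determinant (or Pfaffian) has no new repeated factor. This gives the multiplicities of the new eigenvalues (Section 5).

We assume only textbook algebra: the Smith form, standard determinant identities, the Pfaffian and unique factorization. Section 6 also proves, by a short induction, that the parametrizations in the theorem cover all structured pencils of rank at most $r$. No result of [6] is used.

Several ingredients have precedents. Lemma 1 is a case of the Sá–Thompson interlacing inequalities [12, 14, 15], and we include its proof. Scalar resolvents and discriminants are standard in rank-one perturbation theory [9, 11, 13]. That a very large perturbation acts as a constraint is a classical idea. Locating the exceptional block by passing to a higher rank has a counterpart in [6], where it is credited to Batzke.

## 2. The theorem

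### Structures

Let $\mathcal P=\{a+b\lambda : a,b\in\mathbb C\}$. We say that $a+b\lambda$ vanishes at $\infty$ if $b=0$. A *pencil* is a matrix with entries in $\mathcal P$. Its rank is taken over $\mathbb C(\lambda)$, and it is *regular* if it is invertible over $\mathbb C(\lambda)$.

Let $\star$ be $\top$ or $*$, and put $(A+\lambda B)^\star=A^\star+\lambda B^\star$. Fix one of the twelve involutions
$$
(A+\lambda B)^\dagger=\pm(A^\star+\lambda B^\star),\qquad \pm(A^\star-\lambda B^\star),\qquad \pm(B^\star+\lambda A^\star).
$$
A pencil $P$ is *structured* if $P^\dagger=P$. The first formula gives the (skew-)symmetric and (skew-)Hermitian pencils. The second gives the $\star$-even and $\star$-odd pencils, and the third the $\star$-(anti-)palindromic ones. Each structure is preserved by *congruence* $P\mapsto X^\star PX$, where $X$ is constant and invertible.

We call the four structures in the following table *mixed*. Their pencils are those of the form $p_+S+p_-K$ with constant $S=S^\top$ and $K=-K^\top$. A mixed structure has two *special points*: the zero of $p_-$, which gets the sign $\varepsilon=+1$, and the zero of $p_+$, which gets $\varepsilon=-1$. The other structures have no special points.

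| structure | $p_+$ | $p_-$ | point with $\varepsilon=+1$ | point with $\varepsilon=-1$ |
|---|---|---|---|---|
| $\top$-even | $1$ | $\lambda$ | $0$ | $\infty$ |
| $\top$-odd | $\lambda$ | $1$ | $\infty$ | $0$ |
| $\top$-palindromic | $1+\lambda$ | $1-\lambda$ | $1$ | $-1$ |
| $\top$-anti-palindromic | $1-\lambda$ | $1+\lambda$ | $-1$ | $1$ |

### Perturbations

The parametrizations of [6, §4.3] are
$$
\Phi(x)=\sum_{i=1}^{\ell}p_i\,u_iu_i^\star+\sum_{j=1}^{s}\Big(v_jw_j^\star+(v_jw_j^\star)^\dagger\Big),\qquad \ell+2s=r. \tag{1}
$$
Here $u_i,v_j\in\mathbb C^n$, $w_j\in\mathcal P^n$ and $p_i=p_i^\dagger\in\mathcal P$. The parameter $x$ lists all these data. There are two conventions.

- In the skew-symmetric case $\ell=0$, so $r$ is even.
- In the mixed cases $\ell\le1$, and $p_1=p_+$ is fixed.

We call the summands in (1) terms of the *first* and *second kind*. They have rank at most one and two, respectively. The image of $\Phi$ is closed under congruence and under multiplication by positive numbers. A structured pencil supported on row and column $i$ is a single term of the second kind: take $v=e_i$, and let $w^\star$ be row $i$ with its diagonal entry halved.

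We use complex coordinates for $x$ if $\star=\top$ and real coordinates if $\star=*$. Then $\Phi$ is polynomial in $x$. A property is *generic* if it holds outside the zero set of a nonzero polynomial in these coordinates. Any finite conjunction of generic properties is generic.

The *list* of a regular pencil at $\mu\in\mathbb C\cup\{\infty\}$ is the nonincreasing sequence of its nonzero partial multiplicities at $\mu$. Entries beyond the end of a list are read as $0$.

**Theorem.** *Let $L$ be a regular structured $n\times n$ pencil, let $r\ge1$, and let $\Phi$ be any of the maps (1). For generic $x$, the pencil $L+\Phi(x)$ is regular and has the following properties.*

**(a)** *Let $\mu$ be an eigenvalue of $L$ with list $(n_1,\dots,n_g)$, and put $\rho=\min(r,g)$. The list of $L+\Phi(x)$ at $\mu$ is obtained by three rules.*

1. *Delete $n_1,\dots,n_\rho$.*
2. *If $\mu$ is special, $\varepsilon=-1$ and $\rho$ is odd, append an entry $1$.*
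3. *If $\mu$ is special, $(-1)^{n_{r+1}}=-\varepsilon$, and*
$$
n_r=n_{r+1}=\dots=n_{r+d}>n_{r+d+1}\quad\text{with $d$ odd}, \tag{P}
$$
*replace $n_{r+1}$ by $n_{r+1}+1$.*

**(b)** *Every eigenvalue of $L+\Phi(x)$ that is not an eigenvalue of $L$ is simple, except in the skew-symmetric case, where its algebraic multiplicity is exactly two.*

This comprises all the theorems of [6, §4.4], including both tables, with one necessary correction. The arXiv version of [6] says that $\mu$ disappears whenever $r\ge g$. This fails when $\varepsilon=-1$ and $g$ is odd. For example, every regular $1\times1$ $\top$-odd pencil has the eigenvalue $0$. Rule 2 gives the correct list, $(1)$, in that case.

## 3. Three lemmas

Fix $\mu\in\mathbb C\cup\{\infty\}$. Choose a basis $q_0,q_1$ of $\mathcal P$ such that $q_0$ vanishes at $\mu$. If $\mu$ is special, take $\{q_0,q_1\}=\{p_+,p_-\}$. In Sections 3 and 4 we divide every pencil by $q_1$ and write it as $P(z)=A+zB$, where $z=q_0/q_1$.

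Let $\operatorname{ord}$ denote the order at $z=0$. For a vector or matrix it means the least order of an entry. The local Smith form of a regular $N\times N$ pencil is
$$
P=F\operatorname{diag}(z^{m_1},\dots,z^{m_N})\,G,\qquad m_1\ge\dots\ge m_N\ge0,
$$
where $F$ and $G$ are rational matrices that are finite and invertible at $z=0$. The nonzero exponents $m_j=m_j(P)$ form the list of $P$, and their number is $\dim\ker A$. Moreover, $\operatorname{ord}P^{-1}=-m_1$, and
$$
\sigma_k(P):=\sum_{j>k}m_j(P)
$$
is the least order of a minor of size $N-k$. In particular, $\sigma_0(P)=\operatorname{ord}\det P$.

Put $\delta(h)=1$ if $\mu$ is special, $\varepsilon=-1$ and $h$ is odd, and $\delta(h)=0$ otherwise. At a special point, a structured pencil is $S+zK$ if $\varepsilon=+1$ and $K+zS$ if $\varepsilon=-1$. So a regular structured $N\times N$ pencil satisfies
$$
P(-z)^\top=\varepsilon P(z),\qquad \sigma_0(P)\equiv\delta(N)\pmod 2 \qquad(\mu\text{ special}). \tag{2}
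$$
The congruence follows from the first identity by taking determinants.

A *compression of codimension $k$* of $P$ is obtained by applying a congruence and deleting the first $k$ rows and columns. Compressions preserve the structure, and a compression of a compression is a compression. The empty pencil is allowed and has determinant $1$.

Let $P$ be regular and let $U$ be a constant $N\times k$ matrix of rank $k$. Choose an invertible $X$ with $X^\star U=\binom{I_k}{0}$. The leading $k\times k$ block of $(X^\star PX)^{-1}$ is then $U^\star P^{-1}U$. By Jacobi's identity for complementary minors, the resulting compression $P_U$ satisfies
$$
\det P_U=\gamma\,\det P\cdot\det(U^\star P^{-1}U),\qquad \gamma\in\mathbb C\setminus\{0\}. \tag{3}
$$

**Lemma 1 (interlacing).** *Let $P$ and $P'$ be regular. Suppose that $P'=P+E$ with $\operatorname{rank}E\le k$, or that $P'$ is a compression of $P$ of codimension $k$. Then $m_j(P')\ge m_{j+k}(P)$ for all $j\ge 1$.*

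*Proof.* Let $a\ge1$. We claim that $m_j(P)\ge a$ if and only if there is a $j$-dimensional subspace $W\subseteq\mathbb C(z)^N$ with
$$
\operatorname{ord}(Py)\ge a+\operatorname{ord}y\qquad\text{for all }y\in W.
$$
The Smith factors $F$ and $G$ preserve orders, so we may assume that $P$ is its Smith diagonal. If $m_j\ge a$, take $W=\langle e_1,\dots,e_j\rangle$. Conversely, any such $W$ contains a nonzero $y\in\langle e_j,\dots,e_N\rangle$, and for this vector $\operatorname{ord}(Py)\le m_j+\operatorname{ord}y$. This proves the claim.

Now suppose $a=m_{j+k}(P)\ge1$, and take such a subspace of dimension $j+k$ for $P$. In the first case, intersect it with $\ker E$. In the second, after the congruence, intersect it with the vectors whose first $k$ coordinates vanish. The intersection has dimension at least $j$, and the same inequality holds on it for $P'$. ∎

Call an integer $m\ge1$ *paired* if the structure is skew-symmetric, or if $\mu$ is special and $(-1)^m=-\varepsilon$.

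**Lemma 2 (deleting blocks).** *Let $P$ be regular and structured, with nonempty list $(m_1,m_2,\dots)$. Put $m=m_1$.*

1. *If $m$ is not paired, $P$ has a regular compression of codimension one with list $(m_2,m_3,\dots)$.*
2. *If $m$ is paired, then $m_2=m$, and $P$ has a regular compression of codimension two with list $(m_3,m_4,\dots)$.*
3. *If $m\ge2$ is paired and $\mu$ is special, $P$ has a regular compression $Y$ of codimension one with $\sigma_0(Y)=\sigma_1(P)+1$.*

*Proof.* Write $P=A+zB$ and $P^{-1}=z^{-m}(C+zD+\cdots)$, where $C\ne0$. From $PP^{-1}=P^{-1}P=I$ we get
$$
AC=CA=0,\qquad\text{and}\qquad AD+BC=0\ \text{ if }m\ge2. \tag{4}
$$

We first show that $u^\star Cu$ vanishes for all $u$ exactly when $m$ is paired. If $\star=*$, it never does, by polarization. If $\star=\top$, it does exactly when $C^\top=-C$, and there are three cases.

- If the structure is symmetric or skew-symmetric, $C$ has the same symmetry as $P$.
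- If $\mu$ is special, (2) gives $C^\top=\varepsilon(-1)^mC$ and $D^\top=-\varepsilon(-1)^mD$.
- If the structure is mixed and $\mu$ is not special, then $A=\alpha S+\beta K$ with $\alpha\beta\ne0$. If $C$ were skew-symmetric, (4) would give $AC=A^\top C=0$. Then $SC=KC=0$, so $PC=0$, contrary to regularity.

(1) Choose $u$ with $u^\star Cu\ne0$. By (3), $\sigma_0(P_u)=\sigma_0(P)-m=\sigma_1(P)$. So all the inequalities of Lemma 1 are equalities.

(2) Here $C$ is nonzero and skew-symmetric. Choose $U=[u\ \ v]$ with $u^\top Cv\ne0$. Then $\det(U^\top CU)=(u^\top Cv)^2\ne0$, and (3) gives
$$
\sigma_0(P_U)=\sigma_0(P)-2m\le\sigma_2(P).
$$
Lemma 1 forces equality, so $m_2=m$, and it determines the list.

(3) Here $D$ is symmetric. It is nonzero, since otherwise (4) would give $AC=BC=0$, contrary to regularity. Choose $u$ with $u^\top Du\neq0$. As $u^\top Cu=0$, we have $\operatorname{ord}(u^\top P^{-1}u)=1-m$. Now apply (3). ∎

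The pencil $L+\Phi(x)$ is generically regular, because its determinant is nonzero at $x=0$.

**Lemma 3 (from compressions to perturbations).** *Let $0\le h\le r$, with $h$ even in the skew-symmetric case, and let $k\ge0$. If $Y$ is a regular compression of $L$ of codimension $h+k$, then generically*
$$
\sigma_k(L+\Phi(x))\le\delta(h)+\sigma_0(Y).
$$

*Proof.* We first construct an $h\times h$ pencil $M$ with $\operatorname{ord}\det M=\delta(h)$ such that $M\oplus0$ lies in the image of $\Phi$. Choose $q\in\mathcal P$ such that neither $q$ nor $q^\dagger$ vanishes at $\mu$. Let $M$ be the direct sum of $\min(s,\lfloor h/2\rfloor)$ blocks
$$
\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix}
$$
and as many $1\times1$ blocks $(p)$, with $p=p^\dagger$, as are needed to reach size $h$.

In the skew-symmetric case there are no $1\times1$ blocks. In the mixed cases there are $h\bmod2$ of them, and we take $p=p_+$. In the other cases the polynomials $p=p^\dagger$ span $\mathcal P$ over $\mathbb C$, and we take one that does not vanish at $\mu$. Thus $\operatorname{ord}\det M=\delta(h)$.

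Each $2\times2$ block is a term of the second kind. If all $s$ such terms are used, the remaining $h-2s\le\ell$ blocks are terms of the first kind. Otherwise at most one block remains, and it is a term of the second kind. So $M\oplus0$ lies in the image of $\Phi$.

Since this image is closed under congruence, we may assume that $Y$ is the trailing principal block of $L$. Consider the minor of $L+\Phi(x)$ that omits rows and columns $h+1,\dots,h+k$. When $\Phi(x)=t(M\oplus0)$ with $t>0$, it equals
$$
t^h\det M\,\det Y+(\text{terms of lower degree in }t).
$$
Hence the coefficient of $z^{\delta(h)+\sigma_0(Y)}$ in this minor is a nonzero polynomial in $x$. The bound holds for every regular $L+\Phi(x)$ at which that polynomial does not vanish. ∎

## 4. Proof of (a)

Let $Q=L+\Phi(x)$ with $x$ generic. Let $b=(b_1,b_2,\dots)$ be the list produced by rules 1 and 2. Its sum is $|b|=\sigma_\rho(L)+\delta(\rho)$.

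**Lower bound.** We have
$$
m_j(Q)\ge b_j\qquad\text{for all }j. \tag{5}
$$
Apart from the appended $1$, this is Lemma 1. If $\delta(\rho)=1$, the values of $L$ and $Q$ at $z=0$ are skew-symmetric and so have even rank. The length of the list of $Q$ therefore has the parity of $g$. It is at least $g-\rho$, and $\rho$ is odd, so it is at least $g-\rho+1$. This proves (5).

**Successive compressions.** Start from $L_0=L$ and apply Lemma 2(1) or 2(2) repeatedly until the list is empty. For each codimension $k$ that is reached, this gives a regular compression $L_k$ with list $(n_{k+1},\dots,n_g)$.

Unpaired entries are removed one at a time. Paired entries are removed two equal ones at a time, so every maximal run of equal paired entries has even length. Thus $k\in\{1,\dots,g\}$ is skipped exactly when $n_k$ is paired and is followed by an odd number of entries equal to it.

In particular, $g$ is reached. In the skew-symmetric case $r$ and $g$ are even, so $\rho$ is reached. It follows that $\rho$ is skipped exactly when rule 3 applies.

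**Case 1: $\rho$ is reached.** Lemma 3 with $Y=L_\rho$, $h=\rho$ and $k=0$ gives $\sigma_0(Q)\le|b|$. By (5), the list of $Q$ is $b$.

**Case 2: $\rho$ is skipped.** Now $\mu$ is special, $\rho=r<g$, and $b_1=n_{r+1}=n_r$ is paired. Both $L_{r-1}$ and $L_{r+1}$ exist. Lemma 3 with $Y=L_{r+1}$, $h=r$ and $k=1$ gives $\sigma_1(Q)\le|b|-b_1$. By (5),
$$
m_j(Q)=b_j\qquad\text{for all }j\ge2.
$$

To find $m_1(Q)$, we choose a regular compression $Y$ of $L$, of codimension $h\le r$, such that
$$
\delta(h)+\sigma_0(Y)=|b|+1.
$$
If $n_r\ge2$, Lemma 2(3) applied to $L_{r-1}$ gives one with $h=r$. If $n_r=1$, then $\varepsilon=+1$, so $\delta$ is identically zero, and we take $Y=L_{r-1}$.

Lemma 3 and (5) now give $|b|\le\sigma_0(Q)\le|b|+1$. By (2),
$$
\sigma_0(Q)\equiv\delta(n)\equiv\delta(h)+\delta(n-h)\equiv\delta(h)+\sigma_0(Y)=|b|+1\pmod2.
$$
Hence $\sigma_0(Q)=|b|+1$ and $m_1(Q)=b_1+1$, which is rule 3.

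Since $L$ has finitely many eigenvalues, (a) holds generically at all of them at once. ∎

## 5. Proof of (b)

If $\infty$ is not an eigenvalue of $L$, then generically it is not an eigenvalue of $L+\Phi(x)$, because the coefficient of $\lambda^n$ in the determinant is nonzero at $x=0$. So it suffices to consider finite eigenvalues.

Let $E_1(x),\dots,E_{\ell+s}(x)$ be the terms of (1). Introduce one new variable for each term, and put
$$
f(\lambda,t,x)=\det\Big(L+\sum_jt_jE_j(x)\Big)\in\mathbb C[\lambda,t,x].
$$
In the skew-symmetric case use the Pfaffian, whose square is the determinant, instead.

**Claim.** *If $\varphi$ is irreducible and $\varphi^2$ divides $f$, then $\varphi$ divides $\det L$.*

It is enough to show that $\varphi$ involves no $t_j$, for then we can set $t=0$. Suppose it involves $t_j$. The degree of the determinant in $t_j$ is at most the rank of $E_j$. So $f$ is not a Pfaffian, $E_j$ is of the second kind, and $f$ is a quadratic in $t_j$ with zero discriminant.

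As the structure is not skew-symmetric, there is a nonzero $p=p^\dagger\in\mathcal P$. Set the other $t_i$ equal to zero, and specialize $E_j$ to $p\,(vw^\star+wv^\star)$ with arbitrary $v,w\in\mathbb C^n$. Put $\langle v,w\rangle=p\,v^\star L^{-1}w\in\mathbb C(\lambda)$. By the identity $\det(I+XY)=\det(I+YX)$,
$$
\frac f{\det L}=\big(1+t_j\langle v,w\rangle\big)\big(1+t_j\langle w,v\rangle\big)-t_j^2\langle v,v\rangle\langle w,w\rangle .
$$
The vanishing of the discriminant says that
$$
\big(\langle v,w\rangle-\langle w,v\rangle\big)^2+4\langle v,v\rangle\langle w,w\rangle=0\qquad\text{for all }v,w. \tag{6}
$$
Taking $w=v$ gives $\langle v,v\rangle=0$ for all $v$, and hence $\langle w,v\rangle=-\langle v,w\rangle$. Then (6) gives $\langle v,w\rangle=0$ for all $v,w$. This is impossible, since $pL^{-1}\ne0$. The claim follows.

We can therefore write $f=f_0f_1$, where $f_0\in\mathbb C[\lambda]$ vanishes only at eigenvalues of $L$ and $f_1$ is squarefree. By Gauss's lemma, $f_1$ is also squarefree in $\mathbb C(t,x)[\lambda]$, so it is coprime there to $\partial_\lambda f_1$. Clearing denominators in Bézout's identity gives polynomials $\alpha,\beta,\Delta$ with
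$$
\alpha f_1+\beta\,\partial_\lambda f_1=\Delta(t,x)\not\equiv0.
$$

Fix positive numbers $t_j$ such that $\Delta(t,\cdot)\not\equiv0$. For generic $x$, every root of $f(\cdot,t,x)$ that is not an eigenvalue of $L$ is then simple. Finally, the $t_j$ can be absorbed by rescaling the vectors $u_i$ and $v_j$ in (1). This is an invertible linear change of $x$, so it preserves genericity. This proves (b) and completes the proof of the theorem. ∎

## 6. The maps (1) cover all perturbations

The following result was obtained in [6, §3] from the structured canonical forms. It was not needed above, but it shows that the families (1) omit no perturbation.

**Proposition.** *Every structured $n\times n$ pencil $E$ of rank at most $r$, with $r$ even in the skew-symmetric case, lies in the image of one of the maps (1).*

*Proof.* We show by induction on $n$ that $E$ is a sum of $\ell$ terms of the first kind and $s$ of the second, with $\ell+2s=\operatorname{rank}E$. For now we ignore the two conventions after (1). The case $n=0$ is trivial.

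Write $E=A+\lambda B$. Some nontrivial linear combination of $A$ and $B$ is singular, so there is $\xi\ne0$ with $A\xi$ and $B\xi$ linearly dependent. After a congruence, $\xi=e_1$. The first column of $E$ is then $qy$, with $0\ne q\in\mathcal P$ and $y\in\mathbb C^n$. There are three cases.

- If $y=0$, then $E=0\oplus E'$.
- If $y_1\ne0$, complete $e_1$ to a basis by vectors $\eta$ with $\eta^\star y=0$. In this basis $E=(p)\oplus E'$ with $p\ne0$. This splits off one term of the first kind and lowers the rank by one.
- If $y_1=0$ and $y\ne0$, a congruence fixing $e_1$ makes $y=e_2$. Then
$$
E=\begin{pmatrix}0&q^\dagger&0\\ q&*&*\\ 0&*&E'\end{pmatrix},\qquad \operatorname{rank}E=\operatorname{rank}E'+2,
$$
and the second row and column form one term of the second kind.

In each case, apply the induction hypothesis to $E'$.

In the skew-symmetric case $p=p^\dagger$ forces $p=0$, so $\ell=0$, and we add zero terms of the second kind until $2s=r$. In the other cases, add zero terms of the first kind until $\ell+2s=r$. In the mixed cases, rescale the $u_i$ so that every $p_i$ equals $p_+$. Then merge the terms of the first kind in pairs, using
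$$
u_1u_1^\top+u_2u_2^\top=vw^\top+wv^\top,\qquad v=u_1+\mathrm iu_2,\quad w=\tfrac12(u_1-\mathrm iu_2).
$$
This leaves $\ell\le1$. ∎

**Remark (no symmetry).** The unstructured theorem of [4] and [6, §4.2] follows in the same way. There $\Phi(x)=\sum_{j=1}^r v_jw_j^\top$, where in each term one prescribed factor is constant and the other lies in $\mathcal P^n$. The conclusion is that only rule 1 applies and that new eigenvalues are simple.

In the notation of Lemma 2, choose constant $v,w$ with $w^\top Cv\ne0$. Adding $vw^\top$ to $P(z)$ multiplies its determinant by $1+w^\top P^{-1}v$, which has order $-m_1$. By Lemma 1, this deletes exactly $m_1$ from the list. After $\rho$ steps we have an $x$ with $\sigma_0(L+\Phi(x))=\sigma_\rho(L)$. The generic order is therefore at most $\sigma_\rho(L)$, and Lemma 1 gives rule 1. Section 5 also applies, and its claim is immediate because $f$ has degree at most one in each $t_j$.
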